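\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ml}{ml}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf Dimension and Hyperbolicity of Euler Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove sharp bounds for Euler stratifications of very affine families. A stratum with signed Euler characteristic $k\geq 1$ has at most $k-1$ moduli. If a family over projective space has nonzero generic Euler characteristic and $v\geq 1$ moduli, then its Euler discriminant has degree at least $2v+1$. Modulo the torus action, strata with $k\geq1$ are of log general type and contain no entire curves. The results hold in any codimension. They extend to singular fibers, with the maximum likelihood degree in place of the Euler characteristic.
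\end{abstract}

\section{Introduction}

Let $f(x,z)$ be a Laurent polynomial in $x_1,\ldots,x_d$ whose coefficients are forms of equal degree in $z\in\P^m$. It defines very affine varieties $X_z=\{x\in(\C^*)^d : f(x,z)\neq 0\}$. We study the loci
\[ Z_k \,=\, \{ z\in\P^m \,:\, (-1)^d\chi(X_z)=k \}. \]
The number $k$ is a maximum likelihood (ML) degree in statistics, and it counts master integrals in physics. The complement of the dense locus $Z_k$ is the \emph{Euler discriminant} $\nabla_\chi$.

Telen and Wiesmann \cite{TW} give algorithms which compute these loci. Their structure theorem \cite[Theorem 5.7]{TW}, whose proof goes back to \cite[Theorem 3.1]{FMT}, says that $Z_{\leq k}=\bigcup_{q\leq k}Z_q$ is closed. For $d=1$ and independent coefficients they list all strata, and find that a stratum in $Z_k$ has dimension $k$ \cite[Theorem 3.2]{TW}. We ask how large $Z_k$ can be for arbitrary $d$, and how small $\nabla_\chi$ can be.

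\begin{example}[$d=2$]
Let $f$ be a polynomial of degree two with six independent coefficients. By \cite[Example 1.2]{TW}, the locus $Z_4\subset \P^5$ has dimension five and $Z_3$ has dimension four. We will see that $\dim Z_k\leq k+1$ for all $k\geq 1$. This bound holds for curves of any degree, however many coefficients they have.
\end{example}

The strongest general result we know of is due to Matsubara-Heo \cite[Theorem 1.1]{MH}. For flat families of very affine local complete intersections over a smooth base, the Euler discriminant is either empty or of pure codimension one. Equations or complete stratifications are known for several special families \cite{FM,HKNR,MT,Old}. Purity gives no lower bound on the degree of $\nabla_\chi$, and no upper bound on $\dim Z_k$ in terms of $k$. We prove the optimal bounds of both kinds.

Call $z$ and $z'$ \emph{equivalent} if $f(x,z')=c\,f(t_1x_1,\ldots,t_dx_d,z)$ for some $c,t_i\in\C^*$. The \emph{variation}, or number of moduli, of an irreducible subvariety $Y\subseteq\P^m$ is the codimension in $Y$ of the equivalence class at a general point.

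\begin{theorem}\label{thm:intro}
Let $k\geq 1$.
\begin{enumerate}
\item[(a)] If $f=z_0x^{a_0}+\cdots+z_mx^{a_m}$ with distinct exponents $a_i$, then $\dim Z_k\leq k+d-1$.
\item[(b)] If $Z_k$ is dense in $\P^m$ and has variation $v\geq 1$, then $\deg\nabla_\chi\geq 2v+1$.
\item[(c)] An irreducible subvariety of $Z_k$ whose variation equals its dimension is of log general type. The image of any holomorphic map $\C\to Z_k$ lies in one equivalence class.
\end{enumerate}
The bounds in (a) and (b) are attained for all $d,k\geq 1$ and all $d,v\geq1$, respectively.
\end{theorem}

The degree in (b) is that of the reduced hypersurface. For instance, a pencil with nonzero generic Euler characteristic and positive variation has at least three special members.

Parts (b) and (c) have counterparts for moduli of projective manifolds \cite{Bea,CP,VZ} and of log smooth pairs \cite{WW}. Those results concern families which are smooth, or log smooth, over the whole base. We only require one integer to be constant. The number $2v+1$ also appears in Zaidenberg's theorem \cite{Zai} that the complement of a general hypersurface of degree $2v$ in $\P^v$ is not hyperbolic. That theorem uses special lines, along which our family could be trivial, so it does not yield (b).

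\paragraph{Contributions and outline.} Section \ref{sec:2} states the main result (Theorem \ref{thm:main}) for families of irreducible subvarieties of a torus, with any codimension and any singularities. Theorem \ref{thm:intro} is a special case. Section \ref{sec:3} develops our tool: the derivatives of the critical values of the log-likelihood function give logarithmic symmetric differentials on each stratum (Proposition \ref{prop:sym}). Section \ref{sec:4} proves the two bounds, and Section \ref{sec:5} proves hyperbolicity. Section \ref{sec:6} contains examples from physics, matroid theory and curve theory.

\section{Definitions and first examples}\label{sec:2}

All varieties are complex and quasi-projective. We write $T=(\C^*)^n$.

\begin{definition}
A \emph{very affine family} over a variety $Z$ is a closed subscheme $\X$ of a principal $T$-bundle over $Z$, such that $\pi:\X\to Z$ is flat and its fibers $X_z$ are reduced, irreducible and $d$-dimensional.
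\end{definition}

The bundle is Zariski locally trivial. Thus each fiber is a closed subvariety of $T$, well defined up to translation. Any pullback of a very affine family is a very affine family.

\begin{example}\label{ex:hyp}
Let $f$ be as in the Introduction, of degree $e$ in $z$, and let $Z\subseteq\P^m$ be the open set where $f(\cdot,z)\not\equiv0$. The map $(x,z)\mapsto(x,f(x,z))$ embeds $\{f\neq0\}$ as a closed subvariety of $(\C^*)^d\times\mathcal O_Z(e)^\times$, where $\times$ as a superscript removes the zero section. This is a very affine family with $n=d+1$. Two fibers are translates if and only if their parameters are equivalent.
\end{example}

For $\nu\in\C^n$ put $\nu\cdot\dlog x=\sum_j\nu_j\,\dd x_j/x_j$. The \emph{likelihood correspondence} of $X_z$ is
\[ \Lambda_z\,=\,\{(x,\nu)\in X_z^{\rm sm}\times\C^n \,:\, \nu\cdot\dlog x \text{ vanishes on } T_xX_z\}. \]
It is a vector bundle of rank $n-d$ over the smooth locus $X_z^{\rm sm}$. Hence it is smooth, irreducible and $n$-dimensional. The \emph{ML degree} $\ml(X_z)$ is the degree of $\Lambda_z\to\C^n$, taken to be zero if this map is not dominant. We call $x$ a \emph{nondegenerate critical point} for $(z,\nu)$ if the map is \'etale at $(x,\nu)$. There are at most $\ml(X_z)$ such points, with equality for general $\nu$. If $X_z$ is smooth, then $\ml(X_z)=(-1)^d\chi(X_z)$ by \cite[Theorem 1]{Huh13}. We extend our notation by setting $Z_k=\{z\in Z:\ml(X_z)=k\}$.

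The argument of \cite[Theorem 5.7]{TW} adapts to this setting.

\begin{lemma}\label{lem:closed}
The set $Z_{\leq k}$ is closed in $Z$.
\end{lemma}
\begin{proof}
The pairs $(z,\nu)$ with more than $k$ critical points form a constructible set. So do the points $z$ over which this set is dense in $\C^n$. Hence $Z_{\leq k}$ is constructible. Since $\pi$ is flat, it is smooth at the smooth points of its fibers. By the implicit function theorem, a nondegenerate critical point for $(z,\nu)$ deforms holomorphically to one for every nearby pair. Thus $Z_{\leq k}$ is closed in the Euclidean topology, and therefore Zariski closed.
\end{proof}

For a very affine family over $Y$, the \emph{class} $[y]\subseteq Y$ consists of all $y'$ such that $X_{y'}$ is a translate of $X_y$.

\begin{lemma}\label{lem:class}
If all fibers over $Y$ have positive ML degree, then every class is Zariski closed.
\end{lemma}
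\begin{proof}
Work in a local trivialization. The set $\{(y',t):X_{y'}=t\cdot X_y\}$ is constructible. So for $y_0$ in the closure of $[y]$, there is a holomorphic arc $y(\tau)$ with $y(0)=y_0$ and a meromorphic arc $t(\tau)$ in $T$ such that $X_{y(\tau)}=t(\tau)\cdot X_y$ for $\tau\neq0$. Write $t(\tau)=\tau^wt_0(\tau)$ with $w\in\mathbb Z^n$ and $t_0(0)\in T$. By flatness, $X_{y_0}$ is the limit set of $t(\tau)\cdot X_y$ as $\tau\to0$. It is invariant under $c^w$ for all $c\in\C^*$, because $t(c\tau)/t(\tau)\to c^w$. Hence it has no critical points when $\nu\cdot w\neq0$. This forces $w=0$, so $X_{y_0}=t_0(0)\cdot X_y$.
\end{proof}

For irreducible $Y$, the \emph{variation} is $\var(Y)=\dim Y-\dim_y[y]$, where $y$ is a general point. We say that $Y$ is of \emph{log general type} if $K_{\Yb}+D$ is big, where $\Yb$ is a smooth projective compactification of a resolution of $Y$ with simple normal crossing boundary $D$.

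\begin{theorem}\label{thm:main}
Let $\X\to Z$ be a very affine family and let $k\geq1$. Let $Y\subseteq Z_k$ be an irreducible locally closed subvariety and put $v=\var(Y)$.
\begin{enumerate}
\item[(i)] We have $v\leq k-1$.
\item[(ii)] If $v\geq1$ and $Y$ is isomorphic to a dense open subset of $\P^m$, then the codimension-one components of $\P^m\setminus Y$ have total degree at least $2v+1$.
\item[(iii)] If $v=\dim Y$, then $Y$ is of log general type.
\item[(iv)] The image of any holomorphic map $\C\to Z_k$ lies in one class.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro} follows by Example \ref{ex:hyp}. In part (a), classes are orbits of $(\C^*)^d$, so each component $Y$ of $Z_k$ has $\dim Y\leq\var(Y)+d$. The next example proves sharpness.

\begin{example}\label{ex:sharp}
Let $v\geq 1$, $Z=\P^v$ and
\[ f\,=\,(z_0+z_1x_1+\cdots+z_vx_1^v+z_0x_1^{v+1})\,(1+x_2)\cdots(1+x_d). \]
The signed Euler characteristic of $X_z$ is the number of distinct nonzero roots of the first factor. Its generic value is $k=v+1$. General classes are finite, so the variation is $v=k-1$. The Euler discriminant is defined by $z_0$ times the discriminant of the first factor, which has degree $2v$. Thus (i) and (ii) are both attained. In the space of all polynomials with this support, the torus orbits of the general members sweep out a subvariety of $Z_k$ of dimension $k+d-1$. For $k=1$, use the orbit of $\prod_i(1+x_i)$.
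\end{example}

\begin{remark}
The assumption $k\geq1$ is needed. If $d\geq2$ and $f$ does not involve $x_d$, then $Z_0=\P^m$, and the variation can be arbitrarily large. Irreducibility of the fibers is needed as well. The two-point sets $\{1,z\}$, for $z\in T\setminus\{1\}$, have two critical points and $n$ moduli.
\end{remark}

\section{Derivatives of critical values}\label{sec:3}

In Sections \ref{sec:3}--\ref{sec:5} we consider a very affine family over a smooth irreducible variety $Y$, with constant ML degree $k\geq1$. Passing to a resolution does not change the variation, so this suffices for Theorem \ref{thm:main}. We fix a smooth projective compactification $\Yb$ with simple normal crossing boundary $D$.

Let $\R\subseteq Y\times\C^n$ be the set of pairs with exactly $k$ nondegenerate critical points. As in Lemma \ref{lem:closed}, it is Zariski open. It meets $\{y\}\times\C^n$ for \emph{every} $y\in Y$, because the ML degree is constant. A \emph{chart} is a product of small balls $B\times U\subseteq\R$. On a chart, the critical points are holomorphic algebraic maps $p_1,\ldots,p_k:B\times U\to T$. Analytic continuation in $\R$ permutes them. With $\dd$ denoting the differential along $Y$, we set
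\begin{equation}\label{eq:eta}
\lambda_i=\nu\cdot\dlog p_i,\qquad u_i=\frac{p_i^k}{p_1\cdots p_k},\qquad \eta_i=\nu\cdot\dlog u_i=k\lambda_i-\sum_{l}\lambda_l .
\end{equation}
Thus $\lambda_i$ is the differential of the critical value $\nu\cdot\log p_i$. The maps $u_i$ and the one-forms $\eta_i$ do not depend on the trivialization of the $T$-bundle, and $\sum_i\eta_i=0$. We write $p_{ij}$ and $u_{ij}$ for the $j$-th coordinates of $p_i$ and $u_i$.

Fix $y\in Y$. Let $F=\C(\nu)$ and let $L_y$ be the function field of $\Lambda_y$, so that $[L_y:F]=k$. The maps $p_i(y,\cdot)$ give the $k$ embeddings over $F$ of $L_y$ into the meromorphic functions on $U$. For $\xi\in T_yY$ and $(x,\nu)\in\Lambda_y$, choose a tangent vector $\tilde\xi$ to $\X$ at $x$ which lifts $\xi$, and put
\[ \lambda(\xi)(x,\nu)\,=\,(\nu\cdot\dlog x)(\tilde\xi). \]
This does not depend on the lift, since $x$ is critical. It defines a regular function on $\Lambda_y$, homogeneous of degree one in $\nu$. We obtain a $\C$-linear map
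\[ \eta:\,T_yY\longrightarrow L_y,\qquad \eta(\xi)\,=\,k\,\lambda(\xi)-\Tr_{L_y/F}\lambda(\xi). \]
The element $\eta(\xi)$ has trace zero, and its image under the $i$-th embedding is $\eta_i(\xi)$.

The covectors $\lambda_i$ also occur in the likelihood description of characteristic cycles in \cite{MH}. Part (a) of the next lemma is the classical envelope identity. For $k=1$ it underlies Horn--Kapranov uniformization \cite{Huh14,Kap}.

\begin{lemma}\label{lem:envelope}
(a) We have $\partial\lambda_i/\partial\nu_j=\dlog p_{ij}$ and $\partial\eta_i/\partial\nu_j=\dlog u_{ij}$.

\noindent (b) If $\eta_i(\xi)$ is linear in $\nu$ for some $i$, then $\eta(\xi)=0$.
\end{lemma}
\begin{proof}
The vector $\partial p_i/\partial\nu_j$ is tangent to $X_y$, so $\nu\cdot\dlog x$ vanishes on it. Hence $\partial(\nu\cdot\log p_i)/\partial\nu_j=\log p_{ij}$. Applying $\dd$ gives (a). In (b), the element $\eta(\xi)$ lies in $F$ and has trace zero.
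\end{proof}

\begin{lemma}\label{lem:bound}
There is a dense open subset $Y^\circ\subseteq Y$, over which the $T$-bundle is trivial, with the following property. For $\xi$ in any compact subset of $TY^\circ$, there is a uniform bound $|\lambda(\xi)(x,\nu)|\leq C\|\nu\|$.
\end{lemma}
\begin{proof}
Trivialize the bundle over a dense open set $Y^\circ$. Let $W$ be a resolution of the closure of $\X|_{Y^\circ}$ in $(\P^1)^n\times Y^\circ$ which is an isomorphism over the smooth locus of $\pi$. Choose it so that the complement $\Delta$ of the preimage of $T\times Y^\circ$ has simple normal crossings. After shrinking $Y^\circ$, the variety $W$ and all intersections of components of $\Delta$ are smooth over $Y^\circ$. A local vector field on $Y^\circ$ then lifts, locally on $W$, to a vector field tangent to $\Delta$. The $x_j$ are units off $\Delta$, so $\dlog x_j$ takes holomorphic values on such a lift. The bound follows because $W\to Y^\circ$ is proper.
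\end{proof}

Let $\sigma_j$ be the $j$-th elementary symmetric function of $\eta_1,\ldots,\eta_k$. It is a regular section over $\R$ of the pullback of $\mathrm{Sym}^j\Omega_Y^1$.

\begin{proposition}\label{prop:sym}
The section $\sigma_j$ is a homogeneous polynomial of degree $j$ in $\nu$ with coefficients in $H^0(\Yb,\mathrm{Sym}^j\Omega^1_{\Yb}(\log D))$. Consequently, for fixed $\nu$, the coefficients of the forms $\eta_i$ in any local basis of $\Omega^1_{\Yb}(\log D)$ are locally bounded on $\Yb$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:bound}, $\sigma_j$ has no poles on $Y^\circ\times\C^n$. A prime divisor of $Y\times\C^n$ which misses this set has the form $E\times\C^n$, so it meets $\R$. Hence $\sigma_j$ is regular on $Y\times\C^n$. It is homogeneous of degree $j$ in $\nu$ by \eqref{eq:eta}.

Fix a general $\nu$ and a general point of a component $\{y_1=0\}$ of $D$. There, each algebraic function $u_{il}(\cdot,\nu)$ is a rational power of $y_1$ times a holomorphic unit in $y_1^{1/N},y_2,y_3,\ldots$, for some $N$. So $\eta_i$ has bounded coefficients in the basis $\dd y_1/y_1,\dd y_2,\dd y_3,\ldots$. By the extension theorems of Riemann and Hartogs, $\sigma_j(\nu)$ is logarithmic on $\Yb$. Interpolating in $\nu$ gives the same for its coefficients.

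Finally, if $\xi$ is a local logarithmic vector field, then the $\eta_i(\xi)$ are the roots of a monic polynomial with holomorphic coefficients $\pm\sigma_j(\xi)$. They are therefore locally bounded.
\end{proof}

Passing from multivalued one-forms to symmetric differentials is a familiar step in the theory of spectral covers, see \cite{BKT,Yam}. Here the forms also depend on $\nu$, and we will exploit this.

Let $\N_y\subseteq T_yY$ be the kernel of $\eta$. It is the zero set of the coefficients of $\sigma_1,\ldots,\sigma_k$, so $\dim\N_y$ is Zariski upper semicontinuous. We shrink $Y^\circ$ so that this dimension is constant on it. On a chart, $\N$ is the common kernel of the holomorphic one-forms $\eta_i(\cdot,\nu)$. Thus $\N$ is a holomorphic subbundle of $TY^\circ$.

\begin{proposition}\label{prop:kernel}
A holomorphic arc in $Y^\circ$ which is tangent to $\N$ lies in one class. For $y\in Y^\circ$ we have $\dim_y[y]=\dim\N_y$. In particular, $\var(Y)=\operatorname{codim}\N_y$.
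\end{proposition}
\begin{proof}
Let $y(\tau)$ be such an arc. Then $k\lambda(y')=\Tr_{L_y/F}\lambda(y')$ is a rational function of $\nu$. It is $O(\|\nu\|)$ on $\C^n$ by Lemma \ref{lem:bound}, hence linear. By Lemma \ref{lem:envelope}(a), the logarithmic derivative of $p_1(y(\tau),\nu)$ in $\tau$ does not depend on $\nu$. Locally, this gives
\[ p_1(y(\tau),\nu)\,=\,t(\tau)\cdot p_1(y(0),\nu) \]
with $t(\tau)\in T$. As $\nu$ ranges over $U$, the point $p_1(y,\nu)$ fills an open subset of $X_y^{\rm sm}$. The fibers are irreducible, so $X_{y(\tau)}=t(\tau)\cdot X_{y(0)}$.

Composing the flows of a local frame of $\N$ shows that $\dim_y[y]\geq\dim\N_y$. Conversely, for fixed $\nu$, the set $\{u_1,\ldots,u_k\}$ depends only on the class. So each $u_i$ is locally constant along $[y]$. The tangent spaces of $[y]$ at its smooth points therefore lie in $\N$, which gives the other inequality.
\end{proof}

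We end the section with a rigidity statement. For $I\subseteq\{1,\ldots,k\}$ put $\eta_I=\sum_{i\in I}\eta_i$.

\begin{lemma}\label{lem:rigid}
Let $B\times U$ be a chart. If the one-forms $\eta_I(\cdot,\nu)$ on $B$, for $\nu\in U$, span a finite-dimensional $\C$-vector space, then $\eta_I$ is linear in $\nu$.
\end{lemma}
\begin{proof}
Let $V$ be the span. By \eqref{eq:eta}, it is contained in a space with a basis $\dlog g_1,\ldots,\dlog g_r$, where the $g_l$ are algebraic functions. Suppose that $\sum_la_l\dlog g_l=\dlog h$ with $a_l\in\C$ and $h$ algebraic. Take residues on a smooth projective variety on which all these functions are rational. This gives $\sum_la_l\operatorname{div}(g_l)=\operatorname{div}(h)$. The divisors $\operatorname{div}(g_l)$ are linearly independent over $\Q$, since no nontrivial monomial in the $g_l$ is constant. Hence all $a_l$ are rational.

Put $h_j=\prod_{i\in I}u_{ij}$. The form $\dlog h_j(\cdot,\nu)=\partial\eta_I/\partial\nu_j$ lies in $V$, as $V$ is finite-dimensional. Its coordinates $a_l$ are rational and depend continuously on $\nu$. So they are constant, and $\eta_I=\sum_j\nu_j\dlog h_j$ is linear in $\nu$.
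\end{proof}

\section{Dimension and degree bounds}\label{sec:4}

We first show that the critical values for a single $\nu$ detect all moduli. The argument is a variant of the classical proof that a nondegenerate irreducible projective variety has degree greater than its codimension. For plane curves, bounding deformations by the degree of a linear series in this way is classical, see \cite{Zar}.

\begin{proposition}\label{prop:span}
Let $y\in Y^\circ$ and let $\nu_0\in\C^n$ be general. The covectors $\eta_1,\ldots,\eta_k$ at $(y,\nu_0)$ have common kernel $\N_y$.
\end{proposition}
\begin{proof}
If $k=1$ then $\eta=0$. So assume $k\geq2$, which implies $n\geq2$. The morphism $\P(\Lambda_y)\to\P^{n-1}$ is dominant and its source is irreducible. By Bertini's theorem \cite[Theorem 3.3.1]{Laz}, a general line has irreducible preimage. Since $\nu_0$ is general, this holds for a general line $\ell$ through $[\nu_0]$, and $(y,\nu_0)\in\R$. Let $\Gamma$ be the smooth projective model of the preimage of $\ell$. The map $\Gamma\to\ell$ has degree $k$ and is unramified over $[\nu_0]$.

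Suppose that $\eta_i(\xi)$ vanishes at $\nu_0$ for all $i$. Let $a(\nu)$ be a linear form which vanishes at $\nu_0$ but not on all of $\ell$. Then $\eta(\xi)/a$ is a rational function on $\Gamma$. It is regular at the $k$ points over $[\nu_0]$, where the numerator vanishes and $a$ has a simple zero. It is locally bounded elsewhere by Lemma \ref{lem:bound}. So it is constant, and the constant is zero because $\sum_i\eta_i=0$. The lines $\ell$ cover a dense subset of $\P^{n-1}$. Hence $\eta(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Propositions \ref{prop:kernel} and \ref{prop:span}, the $k$ covectors $\eta_i$ span a space of dimension $\var(Y)$. They sum to zero.
\end{proof}

We deduce the degree bound from a statement about rational curves in an arbitrary base.

\begin{theorem}\label{thm:curves}
Suppose that $\var(Y)=\dim Y=v\geq1$, and let $y_0\in Y^\circ$. Consider an irreducible algebraic family of morphisms $c:\P^1\to\Yb$ with $c(0)=y_0$, whose velocities $c'(0)$ span $T_{y_0}Y$. Then $\deg c^*(K_{\Yb}+D)\geq v$.
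\end{theorem}
\begin{proof}
The degree is constant in the family. Suppose it is less than $v$. Then $c^*T_{\Yb}(-\log D)$ has rank $v$ and degree greater than $-v$. By Riemann--Roch it has a nonzero section $\xi_c$. Multiplying by a power of a rational function whose only pole is a simple pole at $0$, we arrange that $\xi_c(0)\neq0$. Write $L=L_{y_0}$. Since $\N_{y_0}=0$, the element $s_c=\eta(\xi_c(0))\in L$ is nonzero. Let $E_c=F(s_c)$. We claim that
\begin{equation}\label{eq:trace}
\Tr_{L/E_c}\,\eta(c'(0))\,=\,0 .
\end{equation}

By Proposition \ref{prop:sym}, the coefficients of the polynomials $\sigma_j(\xi_c)$ are regular functions on $\P^1$, hence constant. For fixed $\nu$, each number $\eta_i(\xi_c)$ is thus a root of a fixed polynomial. It therefore stays constant under analytic continuation along the curve.

Take a chart $B\times U$ with $y_0\in B$. Let $I$ be the set of $i$ for which $\eta_i(\xi_c(0))=\eta_1(\xi_c(0))$ as functions on $U$. After replacing $U$ by a smaller ball, the functions $\eta_i(\xi_c(0))$ with $i\notin I$ differ from $\eta_1(\xi_c(0))$ at every point of $U$. For fixed $\nu\in U$, monodromy along the curve then preserves $I$. So $c^*\eta_I(\cdot,\nu)$ is single-valued. By Proposition \ref{prop:sym}, it is a one-form on $\P^1$ with at most simple poles, all in $c^{-1}(D)$. Such forms make up a finite-dimensional space. Lemma \ref{lem:rigid}, applied to the family pulled back to $c^{-1}(Y)$, shows that $\eta_I(c'(0))$ is linear in $\nu$.

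The set $I$ indexes the embeddings of $L$ which agree with the first one on $E_c$. So $\eta_I(c'(0))$ is the image of $\Tr_{L/E_c}\eta(c'(0))$ under the first embedding, and this element lies in $F$. Its trace from $E_c$ to $F$ equals $\Tr_{L/F}\eta(c'(0))=0$. This proves \eqref{eq:trace}.

There are only finitely many fields between $F$ and $L$. One of them, say $E$, equals $E_c$ for a Zariski dense set of $c$. The velocities of these curves still span $T_{y_0}Y$. By \eqref{eq:trace} and linearity, $\Tr_{L/E}\eta(\xi)=0$ for every $\xi\in T_{y_0}Y$. Take $\xi=\xi_c(0)$ for a curve with $E_c=E$. Then $0=\Tr_{L/E}(s_c)=[L:E]\,s_c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\delta$ be the degree in question. Restrict the family to a general linear subspace of dimension $v$. This does not change $\delta$. The subspace is transverse to $\N$ at a general point, so the restricted family has variation $v$ by Proposition \ref{prop:kernel}. We may therefore assume that $m=v$.

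Choose $\Yb\to\P^v$ to be an isomorphism outside a closed subset of $\P^v\setminus Y$ of codimension at least two in $\P^v$. A general line through $y_0\in Y^\circ$ avoids this subset, so $K_{\Yb}+D$ has degree $\delta-v-1$ on it. Theorem \ref{thm:curves} gives $\delta-v-1\geq v$.
\end{proof}

\section{Hyperbolicity}\label{sec:5}

Let $\bar\kappa(Y)$ be the Iitaka dimension of $K_{\Yb}+D$. We use the logarithmic Iitaka fibration \cite[Chapter 11]{Iit}. If $\bar\kappa(Y)\geq0$, then a smooth variety $Y'$ with a proper birational morphism to $Y$ maps dominantly to a variety of dimension $\bar\kappa(Y)$, and a very general fiber is smooth and irreducible with $\bar\kappa=0$.

\begin{lemma}\label{lem:kappa}
If $\var(Y)=\dim Y=v\geq1$, then $\bar\kappa(Y)\geq1$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:span}, there are a chart $B\times U$ and $\nu_0\in U$ such that $v$ of the forms $\eta_i(\cdot,\nu_0)$ give a frame $\theta_1,\ldots,\theta_v$ of the cotangent bundle of $B$.

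Let $\omega$ be any wedge product of $v$ forms $\eta_i(\cdot,\nu)$, where $i$ and $\nu\in U$ may differ between the factors. It has finitely many analytic continuations, and each of them is again such a product. By Proposition \ref{prop:sym}, their $j$-th elementary symmetric function $e_j$ is a global section of $j(K_{\Yb}+D)$. For $\omega_0=\theta_1\wedge\cdots\wedge\theta_v$, the product of all continuations is a nonzero section $s$ of some multiple $N(K_{\Yb}+D)$. Thus $\bar\kappa(Y)\geq0$.

Suppose that $\bar\kappa(Y)=0$. For every $\omega$, the section $e_j^N$ is then a constant multiple of $s^j$. Locally, $\omega/s^{1/N}$ is a root of a monic polynomial with constant coefficients. Hence $\omega/\omega_0$ is constant. By Cramer's rule, each form $\eta_1(\cdot,\nu)$ is a linear combination of $\theta_1,\ldots,\theta_v$ with constant coefficients. Lemmas \ref{lem:rigid} and \ref{lem:envelope}(b) give $\eta=0$ on $B$. This contradicts $v\geq1$.
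\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We may assume $v\geq1$. By Lemma \ref{lem:kappa}, the Iitaka fibration exists. A very general fiber $G$ contains a point over $Y^\circ$ at which $Y'\to Y$ is an isomorphism. There $\N=0$, so $\var(G)=\dim G$. Since $\bar\kappa(G)=0$, Lemma \ref{lem:kappa} shows that $G$ is a point.
\end{proof}

For entire curves we need two classical results. We write $\mathsf T(r,h)$ for the Nevanlinna characteristic of a meromorphic function $h$ on $\C$, and refer to \cite{Hay} for its basic properties. All estimates hold as $r\to\infty$ outside a set of finite measure.
\begin{itemize}
\item \emph{Lemma on the logarithmic derivative} \cite{Val}. Let $g_1,\ldots,g_k$ be the roots of a monic polynomial whose coefficients $b_1,\ldots,b_k$ are meromorphic on $\C$, with nonzero constant term. The mean of $\log^+\max_i|g_i'/g_i|$ over the circle $|\tau|=r$ is $O(\log^+\sum_l\mathsf T(r,b_l)+\log r)$.
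\item \emph{Kolchin--Ostrowski theorem} \cite{Kol}. Let $\mathbb K\subseteq\mathbb G$ be differential fields of characteristic zero with the same constants. If $g_1,\ldots,g_s\in\mathbb G^*$ satisfy $g_i'/g_i\in\mathbb K$ and are algebraically dependent over $\mathbb K$, then a nontrivial Laurent monomial in them lies in $\mathbb K$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Let $Y$ be a resolution of the Zariski closure of the image in $Z_k$. The map lifts to a holomorphic map $\gamma:\C\to Y$, and the image of any disc is Zariski dense. We may assume that $\gamma(0)\in Y^\circ$. Take a chart $B\times U$ with $\gamma(0)\in B$. By Proposition \ref{prop:sym}, each $\sigma_j(\gamma')$ is a polynomial in $\nu$ whose coefficients are entire functions. Let $\mathcal A$ be the finite set of all these coefficients. We will show that they vanish. Then $\gamma$ is tangent to $\N$, and Proposition \ref{prop:kernel} and Lemma \ref{lem:class} finish the proof.

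\smallskip
\emph{Step 1: a field of small functions.} Put $g_{ij\nu}(\tau)=u_{ij}(\gamma(\tau),\nu)$. As a function of $(\tau,\nu)$, $\eta_i(\gamma')$ is algebraic over $\C(\mathcal A)(\nu)$. So is its derivative in $\nu_j$, which equals $g_{ij\nu}'/g_{ij\nu}$ by Lemma \ref{lem:envelope}(a). The corresponding algebraic equations remain nontrivial when $\nu$ is specialized outside a proper Zariski closed set. After replacing $U$ by a smaller ball, $g_{ij\nu}'/g_{ij\nu}$ is therefore algebraic over $\C(\mathcal A)$ for each fixed $\nu\in U$.

Choose a finite set $U_0\subset U$ such that a polynomial of degree at most $k$ is determined by its values on $U_0$. Let $\mathcal B$ be the set of coefficients of the polynomials $\prod_i(t-g_{ij\nu})$, for $1\leq j\leq n$ and $\nu\in U_0$. These are pullbacks of rational functions on $Y$, so they are meromorphic on $\C$. Put $\Theta(r)=\sum_{b\in\mathcal B}\mathsf T(r,b)$. Call a meromorphic function $h$ \emph{small} if
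\[ \mathsf T(r,h)\,=\,O(\log^+\Theta(r)+\log r). \]
Small functions form a differential field, and a meromorphic function which is algebraic over this field is small. For $\nu\in U_0$, the function $\sigma_j(\gamma')$ is entire, and it is a polynomial in the logarithmic derivatives $g_{il\nu}'/g_{il\nu}$. It is small by the lemma on the logarithmic derivative. By interpolation, all functions in $\mathcal A$ are small.

\smallskip
\emph{Step 2: the functions in $\mathcal B$ are small.} Let $\mathbb G$ be the field of meromorphic germs at $0$. Inside $\mathbb G$, let $\mathbb K$ be the algebraic closure of the field of small functions. Let $\mathbb F$ be the algebraic closure in $\mathbb G$ of the field generated by $\mathbb K$ and $\gamma^*\C(Y)$. Then $\mathbb F$ has finite transcendence degree over $\mathbb K$. It contains all $g_{ij\nu}$ with $\nu\in U$, and their logarithmic derivatives lie in $\mathbb K$.

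Let $h_1,\ldots,h_s$ be a maximal subset of the $g_{ij\nu}$ which is algebraically independent over $\mathbb K$. By the Kolchin--Ostrowski theorem, a nonzero power of each $g_{ij\nu}$ is an element of $\mathbb K$ times a Laurent monomial in the $h_l$. For any $\mathbb K$-linear derivation $\partial$ of $\mathbb F$, it follows that
\begin{equation}\label{eq:countable}
\frac{\partial g_{ij\nu}}{g_{ij\nu}}\ \in\ \sum_{l=1}^s\Q\cdot\frac{\partial h_l}{h_l}\qquad\text{for all }\nu\in U.
\end{equation}
Choose rational functions $y_1,y_2,\ldots$ which are local coordinates at $\gamma(0)$. Then $\xi=\sum_a\partial(y_a\circ\gamma)\,\frac{\partial}{\partial y_a}$ is a germ of a meromorphic vector field along $\gamma$. Since $\gamma$ is Zariski dense and derivations extend uniquely to algebraic extensions, the left side of \eqref{eq:countable} equals $(\dlog u_{ij})(\xi)$. For fixed small $\tau\neq0$, this is holomorphic in $\nu$ and takes countably many values. So it is constant in $\nu$.

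Consequently, $\eta_i(\xi(\tau))$ is linear in $\nu$. It vanishes by Lemma \ref{lem:envelope}(b). Differentiating in $\nu_j$ gives $\partial g_{ij\nu}=0$. As $\partial$ was arbitrary, each $g_{ij\nu}$ is algebraic over $\mathbb K$. Hence all functions in $\mathcal B$ are small.

\smallskip
\emph{Step 3: conclusion.} We have shown that $\Theta(r)=O(\log^+\Theta(r)+\log r)$, so $\Theta(r)=O(\log r)$. The functions in $\mathcal B$ are therefore rational. For $\nu\in U_0$, each $g_{ij\nu}$ is then an algebraic function of $\tau$, and its logarithmic derivative is $O(1/|\tau|)$ at infinity. By Liouville's theorem, $\sigma_j(\gamma')=0$ for $\nu\in U_0$. So all functions in $\mathcal A$ vanish.
\end{proof}

\section{Case studies}\label{sec:6}

\subsection{The bubble integral}
The graph polynomial of the bubble diagram is
\[ f\,=\,(1-m_1x_1-m_2x_2)(x_1+x_2)+s\,x_1x_2. \]
Its generic signed Euler characteristic is $3$, the normalized area of its Newton polygon. By \cite[Section 6.3]{TW}, the Euler discriminant is defined by
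\[ m_1m_2\,s\,(m_1^2+m_2^2+s^2-2m_1m_2-2m_1s-2m_2s). \]
Restrict to the plane $m_1=1$. The coefficients of $x_1$, $x_2$ and $x_1^2$ are then fixed, so classes are points and $v=2$. The dense stratum is the complement of a quintic in $\P^2$. Thus the bubble attains both $v\leq k-1$ and $\deg\nabla_\chi\geq2v+1$.

\subsection{Matroid strata}
Let $M$ be a connected matroid of rank $r$ on $N\geq2$ elements. A realization $V\subseteq\C^N$ gives a smooth subvariety $\P(V)\cap T$ of the torus of $\P^{N-1}$. Its ML degree is the beta invariant $\beta(M)\geq1$, see \cite{Huh13}. Classes are $T$-orbits in the Grassmannian. By Theorem \ref{thm:main}(i), every component of the realization space of $M$ has dimension at most $\beta(M)-1$ modulo $T$. Uniform matroids of rank two attain this bound.

\subsection{Singular models}
For $k=1$, Theorem \ref{thm:main}(i) says that varieties of ML degree one are rigid up to translation. This case is also a consequence of Huh's classification \cite{Huh14}.

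For larger $k$, consider rational nodal plane curves of degree $e$ which meet the coordinate triangle in $3e$ distinct points. They form a family of dimension $3e-1$ and variation $3e-3$. For general $\nu$, the form $\nu\cdot\dlog x$ has $3e$ poles on the normalization. So it has $3e-2$ zeros, and none of them lies over a node. The ML degree is $3e-2$, and the bound is attained again. The signed Euler characteristic of the curve in the torus is $3e-2+\binom{e-1}{2}$. For $e\geq3$, the ML degree therefore gives the better bound.

\section{Future directions}

We close with three questions.
\begin{enumerate}
\item Which families satisfy $v=k-1$, and which satisfy $\deg\nabla_\chi=2v+1$? Example \ref{ex:sharp} and the bubble satisfy both.
\item Theorem \ref{thm:main}(iv) is a statement of Brody hyperbolicity. Is a subvariety of $Z_k$ with finite classes also Kobayashi hyperbolic?
\item Our proofs use the torus in an essential way. Are there analogous bounds for the polar discriminants of projective hypersurface families in \cite[Section 4]{TW}, with variation measured modulo projective transformations?
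\end{enumerate}

\end{document}
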